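\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\CC{\mathbb{C}}
\newcommand\Gm{\mathbb{G}_m}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Rationality of representation varieties]{Rank one modifications and rationality of $SL_n$-representation varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_g$ be the fundamental group of a closed orientable surface of genus $g\geq 2$. This paper deals with the rationality problem for the variety $\Hom(\Gamma_g,SL_n)$, which Rapinchuk, Benyash-Krivetz and Chernousov showed to be unirational. We prove that it is rational over every field when $n$ is odd and $g\geq n-1$, and that the same holds for every fiber of the $g$-fold commutator map. This settles the problem for $SL_3$ in every genus. As an application we obtain weak approximation for irreducible representations.
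\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_g$ be the fundamental group of a closed orientable surface of genus $g\geq 2$, and let $G$ be a reductive group over a field $k$. The representations of $\Gamma_g$ in $G$ form the affine scheme
$$\Hom(\Gamma_g,G)=\{(x_1,y_1,\dots,x_g,y_g)\in G^{2g}\ |\ [x_1,y_1]\cdots[x_g,y_g]=1\},$$
where $[x,y]=xyx^{-1}y^{-1}$. Its connected components over $\CC$ were determined by Goldman \cite{Go} for $SL_2$ and $PGL_2$, and by J.~Li \cite{Li} for all semisimple groups.

Much less is known about its birational geometry. Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC} proved in 1996 that $\Hom(\Gamma_g,GL_n)$ is rational over $\QQ$. For $SL_n$ they obtained only unirationality, because the determinant condition turns one step of their construction into a norm equation (see Sect.~2). To our knowledge, rationality has not been established since then for any $n\geq 3$. Our main result is the following.

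\begin{theorem}\label{main}
Let $k$ be any field, let $n\geq 3$ be odd and let $g\geq n-1$. Then $\Hom(\Gamma_g,SL_n)$ is rational over $k$. More generally, for every $z\in SL_n(k)$ the variety
$$\{(x_1,y_1,\dots,x_g,y_g)\in SL_n^{2g}\ |\ [x_1,y_1]\cdots[x_g,y_g]=z\}$$
is rational over $k$.
\end{theorem}

For $n=3$ the bound on the genus is no restriction.

\begin{corollary}
The variety $\Hom(\Gamma_g,SL_3)$ is rational over every field, for every $g\geq 2$.
\end{corollary}

When $n$ is even the method applies to the quotients of $SL_n$ in which $-1$ becomes trivial.

\begin{proposition}\label{isog}
Let $k$ have characteristic zero, let $n\geq 3$ and $g\geq n-1$, and let $d$ be a divisor of $n$. Assume that $n$ is odd or that $d$ is even. Then for every $\zeta\in\mu_d(k)$ the component of $\Hom(\Gamma_g,SL_n/\mu_d)$ with obstruction class $\zeta$ is stably rational over $k$.
\end{proposition}

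These results do not solve the whole problem. We leave open the rationality of $\Hom(\Gamma_g,SL_n)$ for even $n$, and for odd $n$ with $2\leq g<n-1$.

The proof starts from an observation already used in \cite{RBC}: the characteristic polynomial varies linearly under suitable modifications of rank one. We apply it to all the handles at once. The relation of $\Gamma_g$ then becomes a system of $n-1$ linear equations among the characteristic polynomials of $x_1,\dots,x_g$, together with one norm equation for each handle. The main point is that, for odd $n$, the variety defined by such a norm equation is swept out by curves along which the polynomial moves on a straight line. Each handle thus provides one parameter with which to solve the linear system.

Rationality has arithmetic consequences that do not follow formally from unirationality. In the range of Theorem \ref{main}, finitely many real and $p$-adic absolutely irreducible representations can be approximated simultaneously by a single rational one (see Sect.~6).

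\medskip

\textbf{Description of contents.}

In Section 2 we recall what is known about the fibers of the commutator map. Section 3 describes the effect of rank one modifications on characteristic polynomials. In Section 4 we study the norm equations and construct their rulings. In Section 5 we introduce the truncation map, compute its generic fiber and prove Theorem \ref{main}. Section 6 contains the proof of Proposition \ref{isog} and the applications.

\section{The commutator map}

From now on $n\geq 3$ and $g\geq 2$. For $z\in SL_n(k)$ and $\alpha,\beta\in (k^*)^g$ we consider the schemes
\begin{eqnarray*}
R(z;\alpha) &:=& \{(x_j,y_j)\in GL_n^{2g}\ |\ [x_1,y_1]\cdots[x_g,y_g]=z,\ \det x_j=\alpha_j\},\\
R(z;\alpha,\beta) &:=& \{(x_j,y_j)\in R(z;\alpha)\ |\ \det y_j=\beta_j\}.
\end{eqnarray*}
When all the $\alpha_j$ and $\beta_j$ are equal to $1$ we write $R(z)$ for the second one. It is the fiber over $z$ of the \textit{commutator map} $SL_n^{2g}\to SL_n$.

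The approach of \cite{RBC} is to fix all the handles but one. One is left with an equation $[x,y]=z'$, which says that $y$ conjugates $x$ into $z'^{-1}x$. The equality of the two characteristic polynomials is a system of linear equations in one column of $x$. Once $x$ is chosen, $y$ varies in a vector space of dimension $n$. This gives rationality for $GL_n$. On that vector space the condition $\det y=1$ is a norm equation of degree $n$, whose coefficients depend on everything chosen before.

We will need the irreducibility of the fibers. For $z=1$ and in characteristic zero it is proved in \cite{RBC}. The general case follows by a well-known counting argument from the next result.

\begin{theorem}\cite{LS}\label{zeta}
For fixed $n$, the sum of $\omega(1)^{-2}$ over the non-trivial irreducible complex characters $\omega$ of $SL_n(\FF_q)$ tends to $0$ as $q\to\infty$.
\end{theorem}

\begin{lemma}\label{irred}
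The scheme $R(z;\alpha,\beta)$ is a geometrically irreducible local complete intersection of dimension $(2g-1)(n^2-1)$.
\end{lemma}

\begin{proof}
After extending the field and multiplying $x_j,y_j$ by scalars, we only have to consider $R(z)$. It is defined locally by $n^2-1$ equations in $SL_n^{2g}$, so all its components have at least the stated dimension. If $z\in SL_n(\FF_q)$, the formula of Frobenius gives
$$\# R(z)(\FF_q)=|SL_n(\FF_q)|^{2g-1}\sum_{\omega}\frac{\omega(z)}{\omega(1)^{2g-1}}.$$
We have $|\omega(z)|\leq\omega(1)$ and $g\geq 2$. By Theorem \ref{zeta}, the sum tends to $1$ when $\FF_q$ is replaced by larger and larger extensions. The Lang--Weil estimates then show that $R(z)$ has the stated dimension and a single geometric component.

The points of $SL_{n,\ZZ}$ whose fiber has these two properties form a constructible set. It contains all the closed points, hence all the points.
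\end{proof}

To prove that $R(z;\alpha,\beta)$ is a rational variety it is therefore enough to find one non-empty rational open subscheme. Indeed, an irreducible and generically reduced local complete intersection is integral.

\section{Rank one modifications and characteristic polynomials}

For a non-zero scalar $\alpha$, let $\cP_\alpha$ be the affine space of monic polynomials in $t$ of degree $n$ with constant term $(-1)^n\alpha$. Its space of translations is
$$\cV:=\langle t,t^2,\dots,t^{n-1}\rangle.$$
Let $e_1$ be the first standard column vector and let $\Lambda$ be the space of row vectors whose first entry is zero. For $\lambda\in\Lambda$ we set $u(\lambda):=1+e_1\lambda\in SL_n$, so that $u(\lambda)u(\lambda')=u(\lambda+\lambda')$.

The \textit{truncation} $\bar h$ of a square matrix $h$ is obtained by deleting its first row. Two invertible matrices have the same truncation and the same determinant if and only if they differ by left multiplication by some $u(\lambda)$, and then $\lambda$ is unique.

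\begin{definition}
Let $h\in SL_n$ and $f\in GL_n$, with $\det f=\alpha$. Put $x=h^{-1}f$ and $w=h^{-1}e_1$. We define
$$\kappa(h,f):=\det(w,xw,\dots,x^{n-1}w)$$
and the map
\begin{eqnarray*}
A_{h,f}\colon \Lambda & \longrightarrow & \cP_\alpha;\\
\lambda & \mapsto & \det(th-u(\lambda)f).
\end{eqnarray*}
\end{definition}

The next lemma is the pole placement theorem of control theory in the case of one input (see e.g.\ \cite{Wo}).

\begin{lemma}\label{feedback}
Let $h,f$ be as above and let $\mu,\nu\in\Lambda$. Then:
\begin{enumerate}
\item the matrix $(u(\mu)h)^{-1}u(\nu)f$ has characteristic polynomial $A_{h,f}(\nu-\mu)$;
\item $\kappa(u(\mu)h,u(\nu)f)=\kappa(h,f)$;
\item $A_{h,f}$ is an affine map, and it is an isomorphism if $\kappa(h,f)\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\lambda=\nu-\mu$ and $\ell=\lambda f$. The matrix in (1) is $h^{-1}u(\lambda)f=x+w\ell$, and (1) follows since $\det h=1$.

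The vector $w$ does not change when $h$ is replaced by $u(\mu)h$. By induction on $i$, the difference $(x+w\ell)^iw-x^iw$ lies in the span of $w,\dots,x^{i-1}w$. This gives (2).

Finally we have
$$\det(t-x-w\ell)=\det(t-x)-\ell\,\mathrm{adj}(t-x)\,w,$$
so $A_{h,f}$ is affine. The coefficient of $t^{n-1-i}$ in $\mathrm{adj}(t-x)w$ is $x^iw$ plus a combination of $w,\dots,x^{i-1}w$. If $\kappa(h,f)\neq 0$ these coefficients form a basis, so the linear part of $A_{h,f}$ is injective. Since $\Lambda$ and $\cP_\alpha$ both have dimension $n-1$, we obtain (3).
\end{proof}

Let $D_{h,f}\colon\Lambda\to\cV$ be the linear part of $A_{h,f}$. The determinant is linear in the first row, hence
\begin{equation}\label{linpart}
D_{h,f}(\lambda)=\det\begin{pmatrix}-\lambda f\\ t\bar h-\bar f\end{pmatrix}.
\end{equation}
In particular $D_{h,f}$ depends only on $\bar h$ and $\bar f$.

\begin{lemma}\label{generic}
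Fix $h\in SL_n$. For general $h'\in SL_n$ and general $f$ of determinant $\alpha$, both $\kappa(h,f)$ and $\kappa(h',f)$ are non-zero, and
$$A_{h,f}^{-1}-A_{h',f}^{-1}\colon\cP_\alpha\longrightarrow\Lambda$$
is an affine isomorphism.
\end{lemma}

\begin{proof}
Write $D=D_{h,f}$ and $D'=D_{h',f}$. Since $D^{-1}-D'^{-1}=D^{-1}(D'-D)D'^{-1}$, we need three open conditions on $(h',f)$: that $\kappa(h,f)\neq 0$, that $\kappa(h',f)\neq0$, and that $D'-D$ be invertible. The pairs $(h',f)$ form an irreducible variety, so it suffices to satisfy each condition separately over $\bar k$.

For the first, take $f=hx$, where $x$ has determinant $\alpha$ and admits $h^{-1}e_1$ as a cyclic vector. The second is treated in the same way. For the third, choose $f$ with $\kappa(h,f)\neq 0$ and take $h'=\mathrm{diag}(c^{1-n},c,\dots,c)\,h$. By (\ref{linpart}) we have $D'(\lambda)(t)=D(\lambda)(ct)$. Thus $D'-D$ is the composition of $D$ with the endomorphism $t^i\mapsto(c^i-1)t^i$ of $\cV$, which is invertible for general $c$.
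\end{proof}

\section{The norm equations and their rulings}

In this section we work over an arbitrary field $K$. For a monic polynomial $p$ and an element $\xi\in K[t]/(p)$, let $N_p(\xi)$ be the determinant of multiplication by $\xi$. We identify $\xi$ with its representative of degree less than $\deg p$. For monic $p$ and $q$, the symmetry of the resultant reads
\begin{equation}\label{recip}
N_p(q)=(-1)^{\deg p\deg q}N_q(p).
\end{equation}

Let $\cH_\alpha$ be the variety of pairs $(\chi,\tau)$, where $\chi\in\cP_\alpha$ and $\tau$ is a unit of $K[t]/(\chi)$. For $m\in K^*$ we set
$$\cK_{\alpha,m}:=\{(\chi,\tau)\in\cH_\alpha\ |\ N_\chi(\tau)=m\}.$$

\begin{definition}\label{ruling}
Let $Y$ be a $K$-scheme with a morphism $\chi\colon Y\to\cP_\alpha$. A \textit{linear ruling} of $Y$ is an open immersion $S\times\Gm\to Y$, with $S$ a $K$-rational variety, that has the following properties.
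\begin{enumerate}
\item On $S\times \Gm$ we have $\chi=\chi_0+s\psi$, where $s$ is the coordinate of $\Gm$, and $\chi_0\colon S\to\cP_\alpha$ and $\psi\colon S\to\cV\setminus\{0\}$ are morphisms.
\item The map $(\chi_0,[\psi])\colon S\to\cP_\alpha\times\PP(\cV)$ is dominant.
\end{enumerate}
\end{definition}

We construct rulings by means of two classical changes of variables, namely rational interpolation and the Euclidean algorithm.

\begin{lemma}\label{pade}
Let $a,b\geq 1$ with $a+b=n-1$. Let $W$ be the variety of tuples $(c,p,q,\xi,\eta)$ in which $c$ is a non-zero scalar, $p$ and $q$ are monic of degrees $a$ and $b$, the polynomials $p,q,t$ are pairwise coprime, $\xi$ is a unit modulo $p$, and $\eta$ is a unit modulo $q$. Then the conditions
$$\chi\equiv\xi \bmod p,\qquad \chi\equiv\eta\bmod q,\qquad \tau q\equiv cp\bmod\chi$$
define an open immersion $W\to\cH_\alpha$. For fixed $p$ and $q$, the polynomial $\chi$ is an affine function of $(\xi,\eta)$. Moreover
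\begin{equation}\label{norm}
N_\chi(\tau)=c^n\,\frac{N_p(\xi)}{N_q(\eta)}.
\end{equation}
\end{lemma}

\begin{proof}
A non-zero element of $\cV$ cannot be divisible by $tpq$, which has degree $n$. Hence reduction modulo $p$ and $q$ is an affine isomorphism from $\cP_\alpha$ to $K[t]/(p)\times K[t]/(q)$. We may therefore regard $W$ as the variety of tuples $(c,p,q,\chi)$ with $\chi\in\cP_\alpha$ prime to $pq$, and the map sends such a tuple to $(\chi,cpq^{-1})$.

Given $(\chi,\tau)\in\cH_\alpha$, consider the congruence $\tau q\equiv P\bmod\chi$, with $q$ monic of degree $b$ and $\deg P\leq a$. It is a system of $n$ linear equations in $a+b+1=n$ unknowns. We claim that its determinant is non-zero when $(\chi,\tau)$ comes from $W$.

A solution of the homogeneous system is a pair $(q_1,P_1)$ with $\deg q_1<b$, $\deg P_1\leq a$ and $\tau q_1\equiv P_1$. The polynomial $cpq_1-qP_1$ is then divisible by $\chi$ and has degree less than $n$, so it is zero. Thus $q$ divides $q_1$, which forces $q_1=P_1=0$.

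Cramer's rule now gives an inverse to our map. It is defined on the open subset of $\cH_\alpha$ where the determinant is non-zero and the solution satisfies the open conditions that define $W$.

By (\ref{recip}) we have $N_\chi(p)=(-1)^{na}N_p(\xi)$ and $N_\chi(q)=(-1)^{nb}N_q(\eta)$. Since $n(a+b)=n(n-1)$ is even, this gives (\ref{norm}).
\end{proof}

\begin{lemma}\label{euclid}
Let $a\geq1$. The variety of pairs $(p,\xi)$, with $p$ monic of degree $a$ and $\xi\in K[t]/(p)$, has a dense open subset isomorphic to $\mathbb{A}^a\times\Gm^a$ on which
$$N_p(\xi)=c_1^{a}c_2^{a-1}\cdots c_a,$$
where $c_1,\dots,c_a$ are the coordinates of $\Gm^a$.
\end{lemma}

\begin{proof}
Consider the open subset where the degree drops by exactly one at each step of the Euclidean algorithm. There we can write uniquely
$$p_0=p,\qquad \xi=c_1p_1,\qquad p_{i-1}=(t-r_i)p_i+c_{i+1}p_{i+1}\quad(1\leq i<a),$$
with $p_i$ monic of degree $a-i$ and $c_i\neq 0$. We also write $p_{a-1}=t-r_a$. Conversely, any choice of the $r_i$ and of non-zero $c_i$ determines $(p,\xi)$, starting from $p_a=1$.

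By (\ref{recip}), for $1\leq i<a$ we have
$$N_{p_{i-1}}(c_ip_i)=c_i^{a-i+1}N_{p_i}(p_{i-1})=c_i^{a-i+1}N_{p_i}(c_{i+1}p_{i+1}).$$
Since $N_{p_{a-1}}(c_ap_a)=c_a$, the formula follows.
\end{proof}

\begin{proposition}\label{odd}
If $n$ is odd, then $\cK_{\alpha,m}$ has a linear ruling for all $\alpha,m\in K^*$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{pade} with $a=b=(n-1)/2$. Let $s$ be the coefficient of $t^{a-1}$ in $\eta$. On the open subset where $s\neq 0$ we write
$$\xi=s\xi_1,\qquad \eta=s\eta_1,$$
so that $\eta_1$ is monic of degree $a-1$. Both $N_p$ and $N_q$ are homogeneous of degree $a$, so $s$ cancels in (\ref{norm}). In the coordinates of Lemma \ref{euclid} for the pair $(p,\xi_1)$, the equation of $\cK_{\alpha,m}$ becomes
\begin{equation}\label{eqS}
c^n\,c_1^{a}c_2^{a-1}\cdots c_a=m\,N_q(\eta_1).
\end{equation}
Let $S$ be the variety of tuples $(c,p,q,\xi_1,\eta_1)$ that satisfy this equation and the open conditions of the two lemmas. None of these conditions involves $s$, so we obtain an open immersion $S\times\Gm\to\cK_{\alpha,m}$. Equation (\ref{eqS}) expresses $c_a$ as a rational function of the other coordinates, hence $S$ is $K$-rational.

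We have $\chi=\chi_0+s\psi$. Here $\chi_0$ is the element of $\cP_\alpha$ divisible by $pq$, and $\psi$ is the element of $\cV$ with residues $\xi_1$ modulo $p$ and $\eta_1$ modulo $q$.

It remains to check dominance, which we do over $\bar K$. There (\ref{eqS}) can also be solved for $c$, so $(p,q,\xi_1,\eta_1)$ is general. A general element of $\cP_\alpha$ has a factor of the form $pq$, so $\chi_0$ is dominant. For fixed general $p$ and $q$, the vector $\psi$ runs through a dense subset of an affine hyperplane of $\cV$ that misses the origin. Hence $[\psi]$ runs through a dense subset of $\PP(\cV)$.
\end{proof}

For even $n$ there is a weaker statement. Given $e\geq 1$, we set
$$\cK^{(e)}_{\alpha,m}:=\{(\chi,\tau,\delta)\in\cH_\alpha\times\Gm\ |\ N_\chi(\tau)=m\delta^e\}.$$

\begin{proposition}\label{even}
If $n\geq 4$ is even and $e$ divides $n/2$, then $\cK^{(e)}_{\alpha,m}$ has a linear ruling for all $\alpha,m\in K^*$.
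\end{proposition}

\begin{proof}
We apply Lemma \ref{pade} with $a=n/2$ and $b=a-1$. This time we write $\xi=s\xi_1$, with $\xi_1$ monic of degree $a-1$, and $\delta=s^{a/e}\delta_1$. In the coordinates of Lemma \ref{euclid} for the pair $(q,\eta)$, the equation becomes
$$c^nN_p(\xi_1)=m\,\delta_1^e\,c_1^{b}c_2^{b-1}\cdots c_b.$$
It does not involve $s$ and it can be solved for $c_b$. As before we obtain an open subscheme $S\times\Gm$, with $S$ rational.

On it $\chi=\chi_0+s\psi$, where $\chi_0\in\cP_\alpha$ has residues $(0,\eta)$ modulo $(p,q)$ and $\psi\in\cV$ has residues $(\xi_1,0)$. Over $\bar K$ the tuple $(p,q,\xi_1,\eta)$ is again general, because we can solve for $c$.

Every general pair $(\chi_0,[\psi])$ comes from such a tuple. To see this, take for $p$ a monic factor of degree $a$ of $\chi_0$, take for $q$ a monic factor of degree $b$ of $\psi/t$, and rescale $\psi$ so that its residue modulo $p$ is monic. This proves dominance.
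\end{proof}

Rulings will be used through the following lemma.

\begin{lemma}\label{solve}
For $1\leq j\leq g$, let $\chi_j\colon Y_j\to\cP_{\alpha_j}$ be a $K$-scheme with a linear ruling, and let $L_j\colon\cP_{\alpha_j}\to\Lambda$ be an affine isomorphism. If $g\geq n-1$, then the subscheme of $Y_1\times\dots\times Y_g$ defined by
$$L_1(\chi_1)+\dots+L_g(\chi_g)=0$$
contains a non-empty open subscheme that is a $K$-rational variety.
\end{lemma}

\begin{proof}
Let $S_j\times\Gm\subset Y_j$ be the rulings, with $\chi_j=\chi_{0,j}+s_j\psi_j$, and let $dL_j$ be the linear part of $L_j$. On $\prod_jS_j\times\Gm^g$ the equation reads
\begin{equation}\label{linear}
v_0+s_1v_1+\dots+s_gv_g=0,\qquad v_0:=\sum_jL_j(\chi_{0,j}),\quad v_j:=dL_j(\psi_j).
\end{equation}
By condition (2) of Definition \ref{ruling}, the map $(v_0,[v_1],\dots,[v_g])$ from $\prod_jS_j$ to $\Lambda\times\PP(\Lambda)^g$ is dominant. So on a dense open subset of $\prod_jS_j$, any $n-1$ of the vectors $v_0,\dots,v_g$ form a basis of $\Lambda$.

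Over this open subset, equation (\ref{linear}) expresses $s_1,\dots,s_{n-1}$ as affine functions of $s_n,\dots,s_g$. None of these functions is identically zero. Indeed, their constant terms are the coordinates of $-v_0$ in the basis $v_1,\dots,v_{n-1}$, and these coordinates are all non-zero.

Hence our subscheme contains an open subscheme isomorphic to a dense open subset of $\prod_jS_j\times\mathbb{A}^{g-n+1}$.
\end{proof}

\section{The truncation map and its fibers}

To a point $(x_j,y_j)$ of $R(z;\alpha)$ we attach the partial products
$$h_j:=[x_1,y_1]\cdots[x_j,y_j]\quad(0\leq j\leq g),\qquad f_j:=h_{j-1}x_j\quad(1\leq j\leq g).$$
Thus $h_0=1$, $h_g=z$, $\det h_j=1$ and $\det f_j=\alpha_j$. If we put $x_j':=h_j^{-1}f_j$, the identity $h_j=h_{j-1}[x_j,y_j]$ is equivalent to
\begin{equation}\label{conj}
y_jx_jy_j^{-1}=x_j'.
\end{equation}
So $R(z;\alpha)$ is the scheme of all $h_1,\dots,h_{g-1}$ and $f_1,\dots,f_g$ with these determinants, together with invertible matrices $y_j$ that satisfy (\ref{conj}) for $x_j=h_{j-1}^{-1}f_j$ and $x'_j=h_j^{-1}f_j$.

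\begin{definition}
Let $B$ be the affine space of $(2g-1)$-tuples of matrices with $n-1$ rows and $n$ columns. The \textit{truncation map} is
\begin{eqnarray*}
\Phi\colon R(z;\alpha) & \longrightarrow & B;\\
(x_j,y_j) & \mapsto & (\bar h_1,\dots,\bar h_{g-1},\bar f_1,\dots,\bar f_g).
\end{eqnarray*}
\end{definition}

Let $K=k(B)$. It is a purely transcendental extension of $k$.

\begin{theorem}\label{fiber}
There are affine isomorphisms $L_j\colon\cP_{\alpha_j}\to\Lambda$ defined over $K$, and elements $m_j\in K^*$, with the following property. The generic fiber of $\Phi$ is isomorphic over $K$ to
$$\Big\{(\chi_j,\tau_j)_j\in\cH_{\alpha_1}\times\dots\times\cH_{\alpha_g}\ \Big|\ \sum_jL_j(\chi_j)=0\Big\},$$
and under this isomorphism $N_{\chi_j}(\tau_j)=m_j\det y_j$.
\end{theorem}

\begin{proof}
The generic point of $B$ consists of matrices of rank $n-1$ over $K$. We add a first row to each of them, so as to obtain $h_1^0,\dots,h_{g-1}^0\in SL_n(K)$ and matrices $f_j^0\in GL_n(K)$ of determinant $\alpha_j$. We also set $h_0^0=1$ and $h_g^0=z$. On the generic fiber we can then write uniquely
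$$h_j=u(\mu_j)h_j^0,\qquad f_j=u(\nu_j)f_j^0,\qquad \mu_j,\nu_j\in\Lambda,\quad \mu_0=\mu_g=0.$$
Let us put
$$A_j:=A_{h^0_{j-1},f^0_j},\quad A_j':=A_{h^0_j,f^0_j},\quad \kappa_j:=\kappa(h^0_{j-1},f^0_j),\quad \kappa_j':=\kappa(h^0_j,f^0_j).$$

The conclusions of Lemma \ref{generic} are symmetric in $h$ and $h'$. By Lemma \ref{feedback}(2) and (\ref{linpart}), they depend only on the truncations of $h$, $h'$ and $f$. Since $g\geq 2$, at most one of $h_{j-1}$ and $h_j$ is fixed, and the remaining truncations are generic. Hence $\kappa_j\kappa_j'\neq 0$, and
$$L_j:=A_j^{-1}-A_j'^{-1}$$
is an affine isomorphism.

By Lemma \ref{feedback}(1), the characteristic polynomials of $x_j$ and $x_j'$ are $A_j(\nu_j-\mu_{j-1})$ and $A_j'(\nu_j-\mu_j)$. Equation (\ref{conj}) forces them to have a common value $\chi_j$. This condition is equivalent to
$$\nu_j=\mu_{j-1}+A_j^{-1}(\chi_j),\qquad \mu_j=\mu_{j-1}+L_j(\chi_j).$$
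Starting from $\mu_0=0$, these equations determine all the $\mu_j$ and $\nu_j$ in terms of $\chi_1,\dots,\chi_g$. The only constraint left is $\mu_g=0$, that is $\sum_jL_j(\chi_j)=0$.

It remains to describe the $y_j$. Set $w_j=h_j^{-1}e_1$ and consider the maps from $K[t]/(\chi_j)$ to $K^n$ given by
$$\iota_j(P)=P(x_j)w_{j-1},\qquad \iota_j'(P)=P(x_j')w_j.$$
By Lemma \ref{feedback}(2), their determinants in the basis $1,t,\dots,t^{n-1}$ are $\kappa_j$ and $\kappa_j'$. So they are isomorphisms, and they carry multiplication by $t$ to $x_j$ and $x'_j$ respectively. The solutions of (\ref{conj}) are therefore exactly the matrices
$$y_j=\iota_j'\circ\tau_j\circ\iota_j^{-1},$$
where $\tau_j$ is a unit of $K[t]/(\chi_j)$. For such a matrix $\det y_j=N_{\chi_j}(\tau_j)\,\kappa_j'/\kappa_j$, so we take $m_j=\kappa_j/\kappa_j'$.

All these steps are valid for points with values in any $K$-algebra, so they give an isomorphism of schemes.
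\end{proof}

Theorem \ref{main} is the case $\alpha_j=\beta_j=1$ of the next statement.

\begin{theorem}\label{general}
Let $n\geq 3$ be odd and let $g\geq n-1$. Then $R(z;\alpha,\beta)$ is a $k$-rational variety, for all $z\in SL_n(k)$ and all $\alpha,\beta\in(k^*)^g$.
\end{theorem}

\begin{proof}
By Theorem \ref{fiber}, the generic fiber of the restriction of $\Phi$ to $R(z;\alpha,\beta)$ is the subscheme of $\prod_j\cK_{\alpha_j,m_j\beta_j}$ defined by $\sum_jL_j(\chi_j)=0$. Each factor has a linear ruling by Proposition \ref{odd}. By Lemma \ref{solve}, the generic fiber contains a non-empty $K$-rational open subscheme.

Since $K$ is purely transcendental over $k$, this spreads out to a non-empty $k$-rational open subscheme of $R(z;\alpha,\beta)$. We conclude by Lemma \ref{irred}.
\end{proof}

\begin{remark}
The parity of $n$ enters only in Proposition \ref{odd}, where the numerator and the denominator of $\tau=cp/q$ must have the same degree. The bound $g\geq n-1$ enters only in Lemma \ref{solve}.
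\end{remark}

\section{Applications}

\subsection{The groups $SL_n/\mu_d$}

In this subsection $k$ has characteristic zero. Write $n=de$ and let $G=SL_n/\mu_d$. Consider the group
$$\widetilde G:=\{(x,\delta)\in GL_n\times\Gm\ |\ \det x=\delta^e\}.$$
It contains $SL_n$ and the central torus $T=\{(c,c^d)\}\cong\Gm$. We have $\widetilde G=SL_n\cdot T$ and $SL_n\cap T=\mu_d$, so $\widetilde G/T=G$.

If we lift the generators of a representation of $\Gamma_g$ in $G$ to $\widetilde G$, the product of their commutators is an element $\zeta\in\mu_d$. It is the \textit{obstruction class} of the representation. Let $\Hom(\Gamma_g,G)_\zeta$ be the locus where the class is $\zeta$.

\begin{proof}[Proof of Proposition \ref{isog}]
The preimage of $\Hom(\Gamma_g,G)_\zeta$ in $\widetilde G^{2g}$ is
$$\widetilde R:=\Big\{(x_j,\gamma_j,y_j,\delta_j)\ \Big|\ \prod_j[x_j,y_j]=\zeta,\ \det x_j=\gamma_j^e,\ \det y_j=\delta_j^e\Big\}.$$
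It is the image of $R(\zeta)\times T^{2g}$, so it is geometrically irreducible by Lemma \ref{irred}. It is also a torsor under the split torus $T^{2g}$ over $\Hom(\Gamma_g,G)_\zeta$. It is therefore enough to show that $\widetilde R$ is rational.

If $n$ is odd, this follows from Theorem \ref{general} applied over the field $k(\gamma_j,\delta_j)$.

If $d$ is even, then $n$ is even and $e$ divides $n/2$. We apply Theorem \ref{fiber} over $k(\gamma_1,\dots,\gamma_g)$, with $\alpha_j=\gamma_j^e$. The generic fiber of $\widetilde R\to\Gm^g\times B$ is then the subscheme of $\prod_j\cK^{(e)}_{\alpha_j,m_j}$ defined by $\sum_jL_j(\chi_j)=0$. We conclude by Proposition \ref{even} and Lemma \ref{solve}.
\end{proof}

\subsection{Approximation by rational representations}

Takeuchi \cite{Ta} showed that Fuchsian representations can be approximated by representations with values in $SL_2(\QQ)$. Audibert and Zshornack \cite{AZ} proved the analogous statement for Hitchin representations. In the range of Theorem \ref{main} we can treat all absolutely irreducible representations, and several places at the same time.

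\begin{corollary}
Let $n\geq 3$ be odd and let $g\geq n-1$.
\begin{enumerate}
\item Let $\Sigma$ be a finite set of places of a number field $F$. For $v\in\Sigma$, let $\rho_v\colon\Gamma_g\to SL_n(F_v)$ be absolutely irreducible. Then there is a sequence of representations $\Gamma_g\to SL_n(F)$ that converges to $\rho_v$ for every $v\in\Sigma$.
\item Let $p$ be a prime that does not divide $n$. Then every absolutely irreducible representation $\Gamma_g\to SL_n(\FF_p)$ lifts to a representation $\Gamma_g\to SL_n(\ZZ_{(p)})$.
\end{enumerate}
\end{corollary}

\begin{proof}
The cokernel of the differential of the commutator map at a representation $\rho$ is $H^2(\Gamma_g,\mathfrak{sl}_n)$. When $n$ is invertible, this group is dual to $H^0(\Gamma_g,\mathfrak{sl}_n)$, which vanishes if $\rho$ is absolutely irreducible. So the commutator map is smooth at all the representations in the statement.

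A smooth rational variety over a number field satisfies weak approximation. Applied to the smooth locus of $\Hom(\Gamma_g,SL_n)$, this gives (1).

In case (2), Hensel's lemma gives a lift to $SL_n(\ZZ_p)$, which is absolutely irreducible over $\QQ_p$. By (1) there is a rational representation close enough to this lift to be $p$-integral and to have the same reduction.
\end{proof}

\subsection{The character variety}

Finally let $k=\CC$ and let $X=\Hom(\Gamma_g,SL_n)/\!/PGL_n$. Over the locus of irreducible characters the quotient map is a $PGL_n$-torsor. It defines a central simple algebra $\mathcal A$ of degree $n$ over $\CC(X)$. Our method does not decide whether $X$ is rational, but it gives the following.

\begin{corollary}
Let $n\geq 3$ be odd and let $g\geq n-1$. Then the function field of the Severi--Brauer variety of $\mathcal A$ is stably rational over $\CC$.
\end{corollary}

\begin{proof}
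Let $P$ be the generic fiber of the quotient map and let $Q$ be the Severi--Brauer variety of $\mathcal A$. The function field of either one splits $\mathcal A$, and over a splitting field both are rational. Hence $P$ and $Q$ are stably birational over $\CC(X)$. The function field of $P$ is that of $\Hom(\Gamma_g,SL_n)$, which is rational by Theorem \ref{main}.
\end{proof}

\end{document}
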